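\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Strong unique continuation at a no-slip boundary for the nonstationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

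\noindent\textbf{Abstract.} We prove that two strong solutions of the nonstationary Navier--Stokes equations in a bounded $C^4$ domain, with no-slip conditions and the same time-independent force, coincide if they agree to infinite order at one boundary point at one instant. For local unforced flows we find the time regularity that such a property requires: it holds in the Gevrey classes of index $s<3$ and fails for every $s>3$. The proof combines two Carleman estimates at the boundary for the Stokes system, neither of which contains a trace of the pressure, with holomorphic continuation to sectors of opening close to $\pi/2$.

\section{Introduction}

This paper establishes a strong unique continuation property at the boundary for time-dependent viscous incompressible flows. We first describe the question informally.

Let $\Omega$ be a domain in $\R^n$, $n=2,3$, let $\Gamma$ be an open portion of $\partial\Omega$, and consider
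\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \dv u=0, &\text{in }\Omega,\\
u=0, &\text{on }\Gamma,
\end{cases}
\end{equation}
for $t$ in an open interval. Given two solutions $u^1,u^2$, a point $x_0\in\Gamma$ and a time $t_0$, we ask whether
\begin{equation}\label{question}
\int_{\Omega\cap B_r(x_0)}|u^1-u^2|^2(x,t_0)\,dx=O(r^k)\ \ \forall k\in\N
\quad\Longrightarrow\quad u^1(\cdot,t_0)\equiv u^2(\cdot,t_0).
\end{equation}
No vanishing is assumed of the pressure difference, nor at any other time.

For scalar second order equations the corresponding property is well understood, see \cite{AE} in the elliptic case and \cite{EF,EFV} in the parabolic case. For fluids, most results concern interior points. Fabre and Lebeau \cite{FL} proved unique continuation from open sets for the Stokes system. Strong unique continuation in the interior is treated in \cite{Re,LUW} for the stationary system, in \cite{LW} for the nonstationary one, and in \cite{IK} for Navier--Stokes flows with Gevrey forcing.

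At a no-slip wall much less is available. If the boundary and the force are analytic, \eqref{question} follows from analyticity up to the boundary \cite{Ko,CKV}. For non-analytic boundaries, the closest result is due to Alessandrini, Rosset and Vessella \cite{ARV}; see also \cite{MRV}. They proved strong unique continuation for clamped plates with $C^{6,\alpha}$ boundary, by means of a conformal map, a reflection formula, a Carleman estimate and Hardy's inequality. Through the stream function, their theorem applies to steady plane flows. We know of no earlier result of the type \eqref{question} for time-dependent flows along a non-analytic wall.

There are two obstacles. First, the pressure satisfies no boundary condition of its own. The global Carleman estimates of control theory, such as \cite{FGIP}, deal with this by using weights that are constant on the boundary, and such weights cannot single out a boundary point. Second, \eqref{NS} has no local smoothing effect in time. As we shall see, the second obstacle makes \eqref{question} false for local $C^\infty$ solutions, even on a flat wall.

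For $\Gamma$ of class $C^4$ we obtain the following results.
\begin{itemize}
\item If $\Omega$ is bounded, $\Gamma=\partial\Omega$ and $f\in L^4(\Omega)$ is independent of time, then \eqref{question} holds for all strong solutions (Corollary \ref{cor:strong}).
\item For local solutions and any common force, \eqref{question} holds if the solutions are of Gevrey class $s<2$ in time (Theorem \ref{th:oseen}).
\item For $f=0$ and $u^2=0$, \eqref{question} holds in the Gevrey classes $s<3$ and fails for every $s>3$ (Theorem \ref{th:main}).
\end{itemize}

The proof has four steps.

a) Let $d$ be the distance from the boundary. The function
\[
H=d\,p-2u\cdot\nabla d
\]
vanishes on $\Gamma$, and its interior normal derivative there is $p$. For steady Stokes flows in a half-space it is harmonic, a classical fact which underlies the reflection formulas of Lorentz \cite{Lo} and Duffin \cite{Du}. On a curved wall the additional terms in $\Delta H$ are of lower order. Thus the trace of the pressure can be estimated through a scalar Dirichlet problem.

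b) The no-slip condition forces all time derivatives of the velocity difference, and of the normalized pressure difference, to vanish to infinite order at $(x_0,t_0)$. We apply a stationary Carleman estimate with power weights to many of these derivatives at once. This gives a bound $e^{-N}$ on a cylinder whose radius is a negative power of $N$.

c) We prove a Carleman estimate for the nonstationary system. Its weight contains powers of $d+\Lambda/\tau$, where $\tau$ is the large parameter, and these produce a gain of Hardy type in a layer of thickness $1/\tau$. The estimate allows us to double the radius of the cylinder while losing an arbitrarily small fraction of $N$. For $s<2$ the iteration reaches a fixed radius. For $s\geq2$ it gives the decay $\exp(-r^{-\beta})$ for all $\beta<2/(s-2)$.

d) Along rays issuing from $x_0$ close to the normal, an unforced flow extends holomorphically to sectors of any opening less than $\pi/2$. If $s<3$ we can take $\beta>2$, and the Phragm\'en--Lindel\"of principle concludes.

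Section \ref{sec:not} contains the definitions and the precise statements. In Section \ref{sec:red} we study $H$ and the time derivatives. Section \ref{sec:pre} states two scalar Carleman estimates and a lemma on holomorphic extension, which are proved in the Appendix. Step b) is completed in Section \ref{sec:decay}. Steps c), d) and the counterexample are in Section \ref{sec:prop}.

\section{Notation and main results}\label{sec:not}

Throughout, $n\in\{2,3\}$, $x=(x',x_n)$, $\Omega\subset\R^n$ is a bounded connected Lipschitz open set, and $\Gamma$ is a relatively open portion of $\partial\Omega$ of class $C^4$. We write $B_r=B_r(0)$ and $\Omega_r=\Omega\cap B_r$. After a rigid motion and a parabolic scaling we take $(x_0,t_0)=(0,0)$, the time interval $I=(-1,1)$, and
\[
\Omega_{R_0}=\{x\in B_{R_0}: x_n>g(x')\},\qquad g(0)=0,\quad\nabla g(0)=0,\quad|\nabla g|\leq\tfrac1{10}.
\]
Here $g\in C^4$, and $R_0\leq1$ is so small that $\partial\Omega\cap B_{R_0}\subset\Gamma$ and $d=\mathrm{dist}(\cdot,\partial\Omega)\in C^4(\overline\Omega_{R_0})$. Repeated indices are summed. The positive constants $c,C$ may vary from one occurrence to the next.

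\begin{definition}
A function $v$, square integrable near $0$ in $\Omega$, is \emph{flat} if $\|v\|_{L^2(\Omega_r)}=O(r^\infty)$, that is, $O(r^k)$ as $r\to0$ for every $k$.
\end{definition}

\begin{definition}
Let $s\geq1$ and let $X$ be a Banach space. We write $v\in G^s(I;X)$ if $v\in C^\infty(I;X)$ and, for some $M\geq1$,
\begin{equation}\label{gevrey}
\sup_{t\in I}\|\partial_t^kv(t)\|_X\leq M^{k+1}k!^s,\qquad k=0,1,\dots
\end{equation}
A pair $(u,p)$ is \emph{of class $G^s$} if $u\in G^s(I;W^{2,4}(\Omega))$ and $p\in G^s(I;W^{1,4}(\Omega))$.
\end{definition}

Recall that $W^{1,4}(\Omega)\subset C(\overline\Omega)$. In the next two theorems no condition is imposed on $\partial\Omega\setminus\Gamma$.

\begin{theo}[{\bf Strong unique continuation with optimal Gevrey threshold}]\label{th:main}
\mbox{}
\begin{enumerate}[i)]
\item Let $1\leq s<3$ and let $(u,p)$ be a solution of class $G^s$ to \eqref{NS} with $f=0$. If $u(\cdot,0)$ is flat, then $u(\cdot,0)\equiv0$ in $\Omega$.
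\item Let $s>3$, $\Omega=B_1\cap\{x_n>0\}$, $\Gamma=B_1\cap\{x_n=0\}$. There is a solution of class $G^s$ to \eqref{NS} with $f=0$ such that $u(\cdot,0)$ is flat and vanishes on no nonempty open set.
\end{enumerate}
\end{theo}

The difference of two solutions of \eqref{NS} satisfies the Oseen system
\begin{equation}\label{oseen}
\begin{cases}
\partial_tw-\Delta w+\nabla q=F:=-(a\cdot\nabla)w-(w\cdot\nabla)b,\quad\dv w=0,&\text{in }\Omega\times I,\\
w=0,&\text{on }\Gamma\times I,
\end{cases}
\end{equation}
with $a=u^1$, $b=u^2$. Whenever $\dv b=0$, this system implies
\begin{equation}\label{press}
\Delta q=G:=-\partial_ia_j\,\partial_jw_i-\partial_iw_j\,\partial_jb_i .
\end{equation}

\begin{theo}[{\bf The Oseen system}]\label{th:oseen}
Let $s\geq1$, $a,b\in G^s(I;W^{1,\infty}(\Omega))$, $\dv b=0$. Let $(w,q)$ be a solution of class $G^s$ to \eqref{oseen} such that $w(\cdot,0)$ is flat.
\begin{enumerate}[i)]
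\item If $s<2$, then $w(\cdot,0)\equiv0$ in $\Omega$.
\item If $s\geq2$, $\beta>0$ and $\beta(s-2)<2$, then $\|w(\cdot,0)\|_{L^2(\Omega_r)}\leq\exp(-r^{-\beta})$ for all small $r$.
\end{enumerate}
\end{theo}

We do not decide the endpoint $s=3$ in Theorem \ref{th:main}, nor whether Theorem \ref{th:oseen} i) extends to some $s\in[2,3]$.

For a flow filling a container, no assumption on time regularity is needed. By a \emph{strong solution} on $(0,T)$ we mean a solution in $L^\infty_{loc}((0,T);H^1_0(\Omega))\cap L^2_{loc}((0,T);H^2(\Omega))$.

\begin{cor}[{\bf One boundary point and one instant determine the flow}]\label{cor:strong}
Let $\Gamma=\partial\Omega$, let $f\in L^4(\Omega)$ be independent of time, and let $u^1,u^2$ be strong solutions to \eqref{NS} on $(0,T)$. If the hypothesis of \eqref{question} holds for some $x_0\in\partial\Omega$ and $t_0\in(0,T)$, then $u^1\equiv u^2$ in $\Omega\times(0,T)$.
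\end{cor}

\begin{proof}
A strong solution with a time-independent force in $L^2$ is a real analytic map from $(0,T)$ into $H^2(\Omega)$, see \cite{FT} and \cite[Chapter 7]{Te}. Hence $f-\partial_tu^i-(u^i\cdot\nabla)u^i$ is analytic with values in $L^4$. The solution operator of the stationary Stokes problem is bounded from $L^4$ into $W^{2,4}\times W^{1,4}/\R$, see \cite[Theorem IV.6.1]{Ga}. So both solutions, with pressures of mean zero, are of class $G^1$ near $t_0$. Theorem \ref{th:oseen} gives $w(t_0)=0$ for $w=u^1-u^2$.

If $\partial_t^jw(t_0)=0$ for $j\leq k$, then by \eqref{oseen} the field $\partial_t^{k+1}w(t_0)$ is a gradient. It is also solenoidal and in $H^1_0(\Omega)$, so it vanishes. Analyticity in time now gives $w\equiv0$.
\end{proof}

\begin{cor}[{\bf Wall stress}]\label{cor:stress}
Let $\Gamma=\partial\Omega$ be of class $C^\infty$, let $f\in C^\infty(\overline\Omega)$, and let $u^1\not\equiv u^2$ be strong solutions on $(0,T)$, with smooth pressures $p^1,p^2$. Let $\nu$ be the outer unit normal. Then the difference of the stresses $(\nabla u^i+(\nabla u^i)^T)\nu-p^i\nu$ vanishes to finite order at every point of $\partial\Omega\times(0,T)$.
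\end{cor}

\begin{proof}
By the higher order Stokes estimates, $w=u^1-u^2$ and $q=p^1-p^2$ are smooth up to the boundary. Call a function negligible if its restriction to $\partial\Omega\times(0,T)$ vanishes to infinite order at a given point $(x_0,t_0)$, and suppose that the stress difference is negligible. On the boundary this difference equals $\partial_\nu w-q\nu$, and $\partial_\nu w\cdot\nu=\dv w=0$. Hence $\nabla w$ and $q$ are negligible. So is $\partial_\nu q=\nu\cdot(\Delta w+F)$, because $\nu\cdot\Delta w=-\nu\cdot\curl\curl w$ involves only tangential derivatives of $\curl w$.

Equations \eqref{oseen}, \eqref{press} express the second normal derivatives of $w$ and $q$ through terms with at most one normal derivative. By induction, all derivatives of $w$ vanish at $(x_0,t_0)$. This contradicts Corollary \ref{cor:strong}.
\end{proof}

\section{Reduction to scalar Dirichlet problems}\label{sec:red}

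The first lemma supplies the missing boundary condition for the pressure. It requires incompressibility only on $\Gamma$, so it can be applied after multiplication by a cut-off function.

\begin{lem}\label{lem:H}
Let $u\in H^2(\Omega_{R_0})$, $p\in H^1(\Omega_{R_0})$, $\Delta p\in L^2(\Omega_{R_0})$, and let the traces of $u$ and $\dv u$ vanish on $\Gamma\cap B_{R_0}$. Then $H=d\,p-2u\cdot\nabla d$ is locally of class $H^2$ up to $\Gamma$, and
\begin{gather}
H=0,\qquad\nabla d\cdot\nabla H=p\qquad\text{on }\Gamma\cap B_{R_0},\label{Hbc}\\
|\Delta H|\leq C\left(|\nabla p-\Delta u|+|\Delta p|+|p|+|\nabla u|+|u|\right),\label{Heq}
\end{gather}
where $C$ depends only on $\|d\|_{C^3}$.
\end{lem}

\begin{proof}
A direct computation gives
\[
\Delta H=2\nabla d\cdot(\nabla p-\Delta u)+d\,\Delta p+p\,\Delta d-4\partial_{ij}d\,\partial_iu_j-2u\cdot\nabla\Delta d,
\]
which proves \eqref{Heq}. Since $H\in H^1$ vanishes on $\Gamma$, elliptic regularity gives $H\in H^2$ up to $\Gamma$. From $|\nabla d|=1$ we get
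\[
\nabla d\cdot\nabla H=p+d\,\nabla d\cdot\nabla p-2\partial_id\,\partial_jd\,\partial_iu_j .
\]
As $u=0$ on $\Gamma$, the trace of $\partial_id\,\partial_jd\,\partial_iu_j$ is that of $\dv u$, which is zero. The identity also shows that $d\,\nabla d\cdot\nabla p\in H^1$. Its quotient by $d$ is in $L^2$, so its trace is zero as well.
\end{proof}

From now on $(w,q)$ is as in Theorem \ref{th:oseen}. Subtracting a function of time, we assume $q(0,t)=0$. We fix $M$ so that \eqref{gevrey} holds for $w$ in $W^{2,4}\cap W^{1,\infty}$, for $q$ in $W^{1,4}\cap L^\infty$, and for $a,b$ in $W^{1,\infty}$. Let $w_k,q_k,F_k,G_k$ be the $k$-th time derivatives at $t=0$. Then
\begin{equation}\label{chain}
-\Delta w_k+\nabla q_k=F_k-w_{k+1},\qquad\Delta q_k=G_k,\qquad\dv w_k=0,\qquad w_k|_\Gamma=0.
\end{equation}
Since $\binom kj j!^s\leq k^{sj}$, Leibniz' rule gives, for $k\leq K$,
\begin{equation}\label{leib}
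|F_k|+|G_k|\leq C\sum_{j=0}^k(MK^s)^{k-j}\left(|w_j|+|\nabla w_j|\right).
\end{equation}

\begin{lem}\label{lem:flat}
For every $k$, the functions $w_k$, $\nabla w_k$ and $q_k$ are flat.
\end{lem}

\begin{proof}
We first observe that
\begin{equation}\label{fact}
v\in H^1,\quad v=\sum_{|\alpha|\leq m}\partial^\alpha h_\alpha\ \text{ with all $h_\alpha$ flat}\quad\Longrightarrow\quad v\text{ is flat}.
\end{equation}
Indeed, let $v_\delta(x)=\int v(x+\delta y)\kappa(y)\,dy$, where $\kappa\in C_0^\infty(B_{1/2}(e_n))$ has integral one. For $x\in\Omega_r$, $\delta\leq r$ and $r$ small, the points $x+\delta y$ lie in $\Omega_{3r}$. Therefore
\[
\|v\|_{L^2(\Omega_r)}\leq\|v-v_\delta\|_{L^2(\Omega_r)}+\|v_\delta\|_{L^2(\Omega_r)}\leq C\delta+C\delta^{-m}\sum_\alpha\|h_\alpha\|_{L^2(\Omega_{3r})},
\]
and it suffices to take for $\delta$ an arbitrary power of $r$.

Suppose that $w_0,\dots,w_k$ are flat. By \eqref{fact} so are their gradients, hence $F_k$, and hence $\curl w_{k+1}=\curl(\Delta w_k+F_k)$. Let $z\in H^1(B_{R_0})$ be the extension of $w_{k+1}$ by zero. It is solenoidal, so $\Delta z=-\curl\curl z$. If $h$ is the harmonic field in $B_r$ with $h=z$ on $\partial B_r$, then
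\[
\|z-h\|_{L^2(B_r)}\leq Cr\|\curl z\|_{L^2(B_r)}=O(r^\infty).
\]
Now $z=0$ on $B'=B_{r/4}(-re_n/2)$. The three spheres inequality for harmonic functions gives, with absolute constants $C$ and $\theta\in(0,1)$,
\[
\|h\|_{L^2(B_{r/2})}\leq C\|h\|_{L^2(B')}^\theta\|h\|_{L^2(B_r)}^{1-\theta}=O(r^\infty).
\]
So $w_{k+1}$ is flat. By induction, all $w_k$ and $\nabla w_k$ are flat.

Let $m(r)$ be the mean of $q_k$ over $\Omega_r$. The domains $r^{-1}\Omega_r$ are star-shaped with respect to a fixed ball, so Ne\v cas' inequality and \eqref{chain} give
\[
\|q_k-m(r)\|_{L^2(\Omega_r)}\leq C\|\nabla w_k\|_{L^2(\Omega_r)}+Cr\|F_k-w_{k+1}\|_{L^2(\Omega_r)}=O(r^\infty).
\]
Thus $m(r)-m(r/2)=O(r^\infty)$. Since $m(r)\to q_k(0)=0$, we get $m(r)=O(r^\infty)$, and $q_k$ is flat.
\end{proof}

\section{Preliminary results}\label{sec:pre}

The three results of this section are proved in the Appendix. The first is a boundary version, with a right hand side in divergence form, of the classical Carleman estimate with power weights, see for instance \cite{ABG}. For a given $R$ we set
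\[
[v]_\mu=\big\||x|^{-\mu-n/2}v\big\|_{L^2(\Omega_R)},\qquad\text{so that}\quad[v]_{\mu-1}\leq R[v]_\mu .
\]

\begin{prop}[{\bf Carleman estimate with power weights}]\label{prop:power}
There are $c,C$, depending only on $\Omega$, with the following property. Let $\mu\in\{\frac12,\frac32,\dots\}$ and $R\leq c/\mu$. Let $v\in H^1(\Omega_R)$ vanish on $\Gamma\cap B_R$ and satisfy $\Delta v=h+\dv J$, where $v$ and $h,J\in L^2(\Omega_R)$ are flat. Then
\[
[v]_\mu+[\nabla v]_{\mu-1}\leq C\mu\left([h]_{\mu-2}+[J]_{\mu-1}+(2/R)^{\mu+2}\|v\|_{H^1(\Omega_R)}\right).
\]
\end{prop}

The second estimate is stated at unit scale. Fix $\varepsilon\in(0,\frac12]$ and $\ell\geq12$. Let $D=r^{-1}\Omega$, write again $d$ for the distance from $\partial D$, and set
\[
\A=\{x\in D:\tfrac18<|x-e_n|<2\ell\},\qquad\varphi(x)=|x-e_n|^{-\varepsilon}.
\]
As $r\to0$ we have $\|d-x_n\|_{C^4(\overline\A)}\to0$. We always take $r$ so small that $\A\subset r^{-1}\Omega_{R_0/2}$, $B_{3/4}(e_n)\subset D$, and
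\begin{equation}\label{slope}
\|d\|_{C^4(\overline\A)}\leq C,\qquad\nabla\varphi\cdot\nabla d\geq c>0\quad\text{in }\overline\A\cap\{d\leq\tfrac12\},
\end{equation}
with $c,C$ depending only on $\varepsilon,\ell$. For $\tau\geq\Lambda\geq1$ and $\lambda>0$ we define
\begin{gather*}
\varrho=d+\frac\Lambda\tau,\qquad\D=\partial_t+2\lambda t,\\
\|v\|_j=\|\varrho^{-j}e^{\tau\varphi}v\|_{L^2(\A\times\R)},\qquad\tn v_j=\tau\|v\|_j+\|\nabla v\|_j .
\end{gather*}
We shall often use that $c\|v\|_j\leq\|v\|_{j+1}\leq\tau\|v\|_j$. A function $W\in C_0^\infty(\R;H^2(\A))$ is called \emph{$\gamma$-admissible} if it vanishes on $\partial D$ and near the two spheres bounding $\A$, and if
\begin{equation}\label{adm}
\lambda\leq\gamma\tau^3,\qquad\lambda|t|\leq\gamma\tau^2\quad\text{on the support of }W.
\end{equation}

\begin{prop}[{\bf Carleman estimate with a boundary layer weight}]\label{prop:layer}
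There are $\Lambda,\tau_0,\gamma_0,C$, depending only on $\varepsilon,\ell$, such that, for $\tau\geq\tau_0$, $j\in\{1,2,3\}$ and every $\gamma_0$-admissible $W$,
\begin{equation}\label{carl-par}
\tau^{1/2}\tn W_j+\tn W_{j+1}\leq C\|\D W-\Delta W\|_j .
\end{equation}
Likewise, if $W\in H^2(\A)$ vanishes on $\partial D$ and near the two spheres, then, with norms taken over $\A$,
\begin{equation}\label{carl-ell}
\tau^{1/2}\tn W_j+\tn W_{j+1}\leq C\|\Delta W\|_j .
\end{equation}
\end{prop}

A solution of the heat equation on an interval extends holomorphically to the square having that interval as a diagonal, see \cite{MRR,DE}. We need the following counterpart for small flows.

\begin{lem}[{\bf Holomorphic extension}]\label{lem:hol}
Let $0<\eta<\frac12$. There are a ball $\mathcal B\ni e_n$, with closure in $\{x_n>0\}$, and constants $\varepsilon_0,C$ with the following property. Let $u$ be a smooth solution of the unforced Navier--Stokes equations in $\overline{\mathcal B}\times[-1,0]$ with $\|u\|_{C^3}\leq\varepsilon_0$. Then $y\mapsto u(ye_n,0)$ coincides near $y=1$ with a function which is holomorphic and bounded by $C$ in the square
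\[
Q=\{z\in\mathbb C:|\re z-1|+|\im z|<(1-\eta)^2\}.
\]
\end{lem}

\section{Exponential smallness near the boundary point}\label{sec:decay}

\begin{prop}[{\bf Carleman estimate for the stationary Stokes system}]\label{prop:steady}
Let $u,p$ be as in Lemma \ref{lem:H}, and suppose that $u$, $\nabla u$, $p$, $\Delta p$ and $h_0:=\nabla p-\Delta u$ are flat. If $\mu\in\{\frac32,\frac52,\dots\}$ and $R\leq c\mu^{-2}$, then
\[
E_\mu(u,p):=[u]_\mu+[\nabla u]_{\mu-1}+[p]_{\mu-1}\leq C\mu^2\left([h_0]_{\mu-2}+[\Delta p]_{\mu-2}+(2/R)^{\mu+2}\mathcal N\right).
\]
Here $\mathcal N=\|u\|_{H^2}+\|p\|_{H^1}+\|\Delta p\|_{L^2}$, with norms over $\Omega_{R_0}$, and $c,C$ depend only on $\Omega$.
\end{prop}

\begin{proof}
By flatness $E_\mu=E_\mu(u,p)$ is finite. Put
\[
Y=[h_0]_{\mu-2}+[\Delta p]_{\mu-2}+(2/R)^{\mu+2}\mathcal N+RE_\mu .
\]
By \eqref{Heq} we have $[\Delta H]_{\mu-2}\leq CY$ and $\|H\|_{H^2(\Omega_{R_0/2})}\leq C\mathcal N$. The functions $H$ and $\Delta H$ are flat, and so is $\nabla H$ by \eqref{fact}. Proposition \ref{prop:power} gives
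\[
[\nabla H]_{\mu-1}\leq C\mu Y,\qquad\text{hence}\qquad[\nabla H]_{\mu-2}\leq CY.
\]
By \eqref{Hbc}, the flat function $S=p-\nabla d\cdot\nabla H$ vanishes on $\Gamma$. It satisfies
\[
\Delta S=\Delta p+\nabla\Delta d\cdot\nabla H+\Delta d\,\Delta H-\dv\left(\Delta H\,\nabla d+2\nabla^2d\,\nabla H\right).
\]
Proposition \ref{prop:power}, with $\mu-1$ in place of $\mu$, yields $[S]_{\mu-1}\leq C\mu Y$. Therefore $[p]_{\mu-1}\leq C\mu Y$. Finally, we apply the same proposition to the components of $u$, writing $\Delta u=-h_0+\dv(p\,\mathrm{Id})$. We obtain $E_\mu\leq C\mu^2Y$, and the term $C\mu^2RE_\mu$ is absorbed if $c$ is small.
\end{proof}

We measure the solution on cylinders by
\[
\E(r,T)=\|(w,\nabla w,q)\|_{L^2(\Omega_r\times(-T,T))}.
\]

\begin{prop}\label{prop:start}
Let $m_0=4s+10$ and $c_0=(e^2M)^{-1}$. For all large integers $N$,
\[
\E\left((2N)^{-m_0},\,c_0N^{1-s}\right)\leq e^{-N}.
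\]
\end{prop}

\begin{proof}
In this proof $C$ is independent of $N$. Let
\[
K=2N,\qquad L=MK^s,\qquad R=K^{-s-3},\qquad\mu_k=K-k+\tfrac12,
\]
and set $a_k=E_{\mu_k}(w_k,q_k)$ for $0\leq k\leq K$. These numbers are finite by Lemma \ref{lem:flat}. The last one is controlled a priori: since $\mu_K=\frac12$ and $|w_K(x)|\leq C|x|\,\|\nabla w_K\|_{L^\infty}$, we have $a_K\leq CL^K$.

Let $k<K$. By the choice of the exponents,
\[
[w_{k+1}]_{\mu_k-2}\leq Ra_{k+1},\qquad[w_j]_{\mu_k-2}+[\nabla w_j]_{\mu_k-2}\leq Ra_j\quad\text{for }j\leq k.
\]
For large $K$, Proposition \ref{prop:steady} applies to \eqref{chain}. Together with \eqref{leib} it gives
\[
a_k\leq CK^2\Big(Ra_{k+1}+R\sum_{j\leq k}L^{k-j}a_j+(2/R)^{K+3}(k+1)L^k\Big).
\]
Multiply by $(2L)^{-k}$ and sum. For $X=\sum_{k<K}(2L)^{-k}a_k$ we get
\[
X\leq CK^2\left(RL\,X+RL+(2/R)^{K+3}\right).
\]
Since $K^2RL=M/K$, the first term is absorbed for large $K$. Thus, for large $K$ and all $k<K$,
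\[
a_k\leq CK^2(2L)^K(2/R)^{K+3}\leq K^{(2s+4)K}.
\]
With $r=K^{-m_0}\leq R$ it follows that
\[
\|(w_k,\nabla w_k,q_k)\|_{L^2(\Omega_r)}\leq r^{K/2}a_k\leq K^{-K}\qquad\text{for }k\leq N.
\]
By Taylor's formula in time, for $|t|\leq c_0N^{1-s}$,
\[
\|(w,\nabla w,q)(t)\|_{L^2(\Omega_r)}\leq eK^{-K}+CM^NN!^{s-1}|t|^N\leq eK^{-K}+Ce^{-2N}.
\]
The assertion follows.
\end{proof}

\section{Propagation of smallness at the boundary and proof of the main theorems}\label{sec:prop}

We return to the setting of Proposition \ref{prop:layer}, with $\Lambda$ fixed as there.

\begin{prop}[{\bf Carleman estimate for the nonstationary Stokes system}]\label{prop:stokes}
There are $\gamma,\tau_1,C$, depending only on $\varepsilon,\ell$, with the following property. Let $\tau\geq\tau_1$, let $U$ be a $\gamma$-admissible vector field with $\dv U=0$ on $\partial D$, and let $P,\nabla P,\Delta P\in L^2(\A\times\R)$. Suppose that $U$ and $P$ are supported in $\{\frac14\leq|x-e_n|\leq\ell\}$, and put $\mathcal F=\D U-\Delta U+\nabla P$. Then, for every integer $k\geq1$,
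\begin{equation}\label{carl-stokes}
\tau^{1/2}\tn U_2+\tn P_2\leq C\left(\|\mathcal F\|_2+\|\Delta P\|_2+\tau(\gamma\tau^2)^{-k}\|\partial_t^kU\|_3\right).
\end{equation}
\end{prop}

\begin{proof}
We take $\gamma\leq\gamma_0$; the constants below do not depend on $\gamma$. The elliptic estimates are applied at fixed time and then integrated.

\emph{Step 1: the auxiliary function.} Let $H=d\,P-2U\cdot\nabla d$. By Lemma \ref{lem:H} and \eqref{carl-ell} with $j=3$, we have $\tn H_4\leq C\|\Delta H\|_3$. The $H^2$ estimate for the Dirichlet problem, applied to $\varrho^{-4}e^{\tau\varphi}H$, gives $\|\nabla^2H\|_4\leq C(\|\Delta H\|_4+\tau\tn H_4)$. Hence $\tn{\nabla H}_4\leq C\tau\|\Delta H\|_3$. By \eqref{Hbc}, the function
\[
Y=\Big(\frac{\Lambda}{\tau\varrho}\Big)^3\nabla d\cdot\nabla H
\]
equals $P$ on $\partial D$, and
\begin{equation}\label{Y}
\tn Y_1\leq C\tau^{-3}\tn{\nabla H}_4\leq C\tau^{-2}\|\Delta H\|_3 .
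\end{equation}

\emph{Step 2: the pressure.} Write $e^\Phi=\varrho^{-1}e^{\tau\varphi}$, so that $|\nabla\Phi|\leq C_1\tau$ with $C_1=C_1(\varepsilon,\ell)$. Let $Z_0$ solve
\[
-\Delta Z_0+4C_1^2\tau^2Z_0=0\quad\text{in }\A,\qquad V:=Z_0-Y\in H^1_0(\A).
\]
Testing with $e^{2\Phi}V$ we find
\[
\|\nabla V\|_1^2+4C_1^2\tau^2\|V\|_1^2\leq2C_1\tau\|\nabla V\|_1\|V\|_1+C\tn Y_1\tn V_1,
\]
and so $\tn{Z_0}_1\leq C\tn Y_1$. Let $Z$ be the product of $Z_0$ and a fixed cut-off function which equals one on $\{\frac14\leq|x-e_n|\leq\ell\}$ and vanishes near the two spheres bounding $\A$. Then $Z=P$ on $\partial D$, and
\[
\tn Z_2+\|\Delta Z\|_1\leq C\tau\tn Y_1.
\]
The function $P-Z$ has zero trace and its Laplacian is in $L^2$, so it belongs to $H^2(\A)$. Apply \eqref{carl-ell} to it with $j=1$. By \eqref{Y},
\[
\tn P_2\leq C\|\Delta P\|_2+C\tau^{-1}\|\Delta H\|_3 .
\]
Since $\nabla P-\Delta U=\mathcal F-\D U$, inequality \eqref{Heq} now gives
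\begin{equation}\label{P}
\tn P_2\leq C\left(\|\mathcal F\|_2+\|\Delta P\|_2+\tau^{-1}\|\D U\|_3+\|P\|_2+\tn U_2\right).
\end{equation}

\emph{Step 3: the velocity.} By \eqref{carl-par} with $j=2$,
\[
\tau^{1/2}\tn U_2+\tn U_3\leq C\left(\|\mathcal F\|_2+\|\nabla P\|_2\right).
\]
We combine this with \eqref{P}. For large $\tau$ the last two terms of \eqref{P} are absorbed, and we obtain
\[
\tau^{1/2}\tn U_2+\tau\|U\|_3+\tn P_2\leq C\left(\|\mathcal F\|_2+\|\Delta P\|_2+\tau^{-1}\|\D U\|_3\right).
\]
The weights do not depend on $t$. Hence Plancherel's theorem in $t$, the inequality $|\xi|\leq\gamma\tau^2+(\gamma\tau^2)^{1-k}|\xi|^k$ and \eqref{adm} give
\[
\tau^{-1}\|\D U\|_3\leq3\gamma\tau\|U\|_3+\gamma\tau(\gamma\tau^2)^{-k}\|\partial_t^kU\|_3 .
\]
Choosing $\gamma$ small, we get \eqref{carl-stokes}.
\end{proof}

\begin{prop}[{\bf Doubling the radius with a small loss}]\label{prop:double}
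For every $\eta\in(0,1)$ there are $r_*\in(0,\frac14)$ and $c_*,C_*>0$, depending only on $\eta,s,M,\Omega$, such that, if
\begin{equation}\label{cond}
r\leq r_*,\qquad N\geq C_*\log\frac1r,\qquad r^2N^{s-2}\leq c_*,\qquad\frac{C_*r^2}N<T\leq\frac12,
\end{equation}
then
\[
\E(2r,T)\leq e^{-N}\quad\Longrightarrow\quad\E\left(4r,\,T-C_*r^2/N\right)\leq e^{-(1-\eta)N}.
\]
\end{prop}

\begin{proof}
Let $\varphi_0=4^\varepsilon$, $\varphi_1=5^{-\varepsilon}$, $\varphi_2=(\ell/2)^{-\varepsilon}$. We choose $\varepsilon$ small and then $\ell$ large, so that
\begin{equation}\label{ratio}
\frac{\varphi_1-\varphi_2}{\varphi_0}\geq1-\frac\eta2 .
\end{equation}
This fixes $\gamma$. With a constant $A\geq1$ to be chosen, let
\[
\tau=\frac N{\varphi_0}\in\Big[\frac N2,N\Big],\qquad\sigma=\frac AN,\qquad\lambda=\frac N{\sigma^2},\qquad k=\lceil N\rceil .
\]
By \eqref{cond}, $\tau$ is as large as we wish if $C_*$ is large. We also require $C_*\geq2A$.

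Fix $t_1$ with $|t_1|\leq T-C_*r^2/N$, and set
\[
\widetilde w(x,t)=w(rx,t_1+r^2t),\qquad\widetilde q(x,t)=r\,q(rx,t_1+r^2t),\qquad|t|\leq2\sigma .
\]
These functions satisfy
\begin{equation}\label{ineq}
|\partial_t\widetilde w-\Delta\widetilde w+\nabla\widetilde q|+|\Delta\widetilde q|\leq C(|\widetilde w|+|\nabla\widetilde w|).
\end{equation}
The hypothesis on $\E(2r,T)$ gives
\begin{equation}\label{inner}
\|(\widetilde w,\nabla\widetilde w,\widetilde q)\|_{L^2(B_{3/4}(e_n)\times(-2\sigma,2\sigma))}\leq r^{-3}e^{-N}.
\end{equation}
By \eqref{ineq} and Caccioppoli's inequality, $\nabla\widetilde q$ satisfies the same bound on $B_{1/2}(e_n)$, up to a constant.

Let $\chi(x)$ be a cut-off function equal to one for $\frac12\leq|x-e_n|\leq\frac\ell2$ and supported in $\frac14\leq|x-e_n|\leq\ell$. Let $\zeta\in C_0^\infty(-2\sigma,2\sigma)$ equal one on $[-\sigma,\sigma]$ and satisfy $|\zeta^{(j)}|\leq(Ck/\sigma)^j$ for $j\leq k$, with $C$ absolute; see \cite[Theorem 1.4.2]{Ho}. Define
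\[
\psi(t)=\zeta(t)e^{-\lambda t^2},\qquad U=\chi\psi\widetilde w,\qquad P=\chi\psi\widetilde q .
\]
We have $\lambda=N^3/A^2$, and $\lambda|t|\leq2N^2/A$ on the support of $\psi$. Hence $U$ is $\gamma$-admissible if $A$ is large. Moreover $\dv U=\psi\nabla\chi\cdot\widetilde w$ vanishes on $\partial D$. We estimate the right hand side of \eqref{carl-stokes}.

Since $|\partial_t^je^{-\lambda t^2}|\leq(C\lambda j)^{j/2}$, we have $|\psi^{(j)}|\leq(CN^2/A)^j$ for $j\leq k$, with $C$ absolute. Also $|\partial_t^j\widetilde w|\leq M(r^2Mk^s)^j$ for $j\leq k$. Therefore
\[
|\partial_t^kU|\leq M\left(CN^2/A+2^sMc_*N^2\right)^k\leq M(\gamma\tau^2/e)^k,
\]
once $A$ is fixed large and $c_*$ small. On the support of $\chi$ we have $e^{\tau\varphi}\leq e^N\leq e^k$. So the last term of \eqref{carl-stokes} is at most $CN^4$.

Next,
\begin{align*}
\mathcal F&=\chi\psi(\partial_t\widetilde w-\Delta\widetilde w+\nabla\widetilde q)+\chi\zeta'e^{-\lambda t^2}\widetilde w+\psi\left(\widetilde q\,\nabla\chi-2(\nabla\chi\cdot\nabla)\widetilde w-\widetilde w\,\Delta\chi\right),\\
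\Delta P&=\chi\psi\Delta\widetilde q+\psi\left(2\nabla\chi\cdot\nabla\widetilde q+\widetilde q\,\Delta\chi\right).
\end{align*}
On the support of $\zeta'$ we have $e^{-\lambda t^2}\leq e^{-N}$. By \eqref{ineq} it follows that, for $|t|\leq2\sigma$,
\[
|\mathcal F|+|\Delta P|\leq C(|U|+|\nabla U|)+CN^2e^{-N}\chi+C\,\mathbf 1_{\mathrm{supp}\nabla\chi}\,|(\widetilde w,\nabla\widetilde w,\widetilde q,\nabla\widetilde q)|.
\]
The first term is absorbed by the left hand side of \eqref{carl-stokes}. The second contributes at most $CN^4$. The inner part of $\mathrm{supp}\nabla\chi$ contributes at most $CN^2r^{-3}$, by \eqref{inner}. The outer part contributes at most $CN^2e^{\tau\varphi_2}$, by the a priori bounds on $w$ and $q$. Altogether,
\[
\tn U_2+\tn P_2\leq CN^4r^{-3}e^{\tau\varphi_2}.
\]
On $(D\cap B_4)\setminus B_{1/2}(e_n)$ we have $\chi=1$ and $\varphi\geq\varphi_1$, and $\psi\geq1/e$ for $|t|\leq N^{-2}$. Using \eqref{inner} on $B_{1/2}(e_n)$, and recalling \eqref{ratio}, we get
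\[
\|(\widetilde w,\nabla\widetilde w,\widetilde q)\|_{L^2((D\cap B_4)\times(-N^{-2},N^{-2}))}\leq CN^4r^{-3}e^{-(1-\eta/2)N}.
\]
We scale back and sum over at most $CN^2r^{-2}$ values of $t_1$. This gives
\[
\E\left(4r,\,T-C_*r^2/N\right)\leq(N/r)^Ce^{-(1-\eta/2)N},
\]
with $C$ independent of $C_*$. By \eqref{cond}, $(N/r)^C\leq e^{\eta N/2}$ if $C_*$ is large.
\end{proof}

\begin{rem}\label{rem:int}
Proposition \ref{prop:double} also holds for balls centered at a point $x\in\Omega$, with $r_*$ depending in addition on a lower bound for $d(x)$. In this case $\A$ is a full shell and we take $\varrho\equiv1$. The proof of Proposition \ref{prop:layer} applies with all terms involving $d$ omitted. Inequality \eqref{carl-stokes} follows at once from \eqref{carl-ell} for $P$ and \eqref{carl-par} for $U$. The rest is unchanged.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th:oseen}]
Fix $\delta\in(0,\frac12)$. Choose $\eta$ so small that $m_0\log_2\frac1{1-\eta}<\delta$, and let $r_*,c_*,C_*$ be given by Proposition \ref{prop:double}. For a large integer $N$ put
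\[
r_j=2^{j-1}(2N)^{-m_0},\qquad N_j=(1-\eta)^jN,\qquad\overline r=\min\{r_*,N^{1-s/2-\delta}\},
\]
\[
T_0=c_0N^{1-s},\qquad T_{j+1}=T_j-C_*r_j^2/N_j .
\]
Let $j_*$ be the first index with $r_{j_*}>\overline r$. Then $j_*\leq m_0\log_2(2N)+2$. By the choice of $\eta$, for large $N$ we have $N_j\geq N^{1-\delta}$ for all $j\leq j_*$. Consequently, for $j<j_*$ and large $N$,
\[
N_j\geq C_*\log\frac1{r_j},\qquad r_j^2N_j^{s-2}\leq\frac{\overline r^2N^{s-1}}{N^{1-\delta}}\leq N^{-\delta}\leq c_*,
\]
and
\[
\sum_{j<j_*}\frac{C_*r_j^2}{N_j}\leq2C_*N^{1-s-\delta}\leq\frac{T_0}2 .
\]
Thus \eqref{cond} holds at each step. Starting from Proposition \ref{prop:start}, we obtain $\E(2r_j,T_j)\leq e^{-N_j}$ for $j\leq j_*$. In particular,
\begin{equation}\label{final}
\E\left(\overline r,\tfrac12c_0N^{1-s}\right)\leq\exp(-N^{1-\delta}).
\end{equation}
Since $w$ is Lipschitz in time, averaging over $|t|<\exp(-N^{1-\delta})$ gives
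\begin{equation}\label{slice}
\|w(\cdot,0)\|_{L^2(\Omega_{\overline r})}\leq C\exp\left(-\tfrac12N^{1-\delta}\right).
\end{equation}

If $s\geq2$, then $\overline r=N^{1-s/2-\delta}$ for large $N$. For small $\delta$ we have $(1-\delta)/(s/2-1+\delta)>\beta$, and \eqref{slice} proves ii).

If $s<2$, we take $\delta<1-s/2$, so that $\overline r=r_*$ for large $N$. Let $\mathcal O$ be the set of $x\in\Omega$ for which there are $\rho,c>0$ such that
\[
\|(w,\nabla w,q)\|_{L^2(B_\rho(x)\times(-cN^{1-s},\,cN^{1-s}))}\leq\exp(-cN^{1-\delta})\quad\text{for all large }N.
\]
This set is open, and it is nonempty by \eqref{final}. If $x\in\mathcal O$, finitely many applications of Remark \ref{rem:int} increase $\rho$ to a value depending only on the data and on a lower bound for $d(x)$, at the price of a smaller $c$. Indeed, each application shortens the time interval by $O(N^{\delta-1})=o(N^{1-s})$. Hence $\mathcal O$ is closed in $\Omega$, and $\mathcal O=\Omega$. Arguing as for \eqref{slice} and letting $N\to\infty$, we obtain i).
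\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
i) The Gevrey classes increase with $s$, so we may assume $2<s<3$. Fix $\beta\in(2,\frac2{s-2})$ and apply Theorem \ref{th:oseen} with $w=a=u$ and $b=0$. Since $u(\cdot,0)$ is Lipschitz,
\begin{equation}\label{decay}
|u(x,0)|\leq C\exp(-c|x|^{-\beta})\qquad\text{for $x\in\Omega$ near }0.
\end{equation}
Choose $\eta$ so small that $\alpha=\arctan\left((1-\eta)^2\right)$ satisfies $2\alpha\beta>\pi$.

The functions $u_r(x,t)=r\,u(rx,r^2t)$ are unforced flows. As $r\to0$, each of their time derivatives tends to zero in $W^{1,\infty}_{loc}(\{x_n>0\})$, uniformly for $t\in[-1,0]$. At fixed time we have the Poisson equations
\[
\Delta u_r=-\curl\omega_r,\qquad\Delta\omega_r=\curl\left(\partial_tu_r+(u_r\cdot\nabla)u_r\right),\qquad\omega_r=\curl u_r.
\]
By interior elliptic estimates, convergence of all time derivatives in $W^{m,4}_{loc}$, $m\geq1$, implies their convergence in $W^{m+1,4}_{loc}$. Thus $u_r$ is smooth, and it tends to zero with all derivatives on compact subsets of $\{x_n>0\}\times[-1,0]$.

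So there is $r_1>0$ such that Lemma \ref{lem:hol} applies, for all $r<2r_1$, to $u_r$ and to its images under all rotations close to the identity. Let $\xi$ be a unit vector close to $e_n$. Then $y\mapsto u(y\xi,0)$ is real analytic on $(0,2r_1)$. For $r<r_1$ it extends holomorphically to $rQ$, with the bound $C/r$. Two such squares, if they meet, have a convex intersection containing a real interval, so the extensions agree. Every $z$ in the sector $\{|\arg z|<\alpha,\ 0<|z|<r_1\}$ belongs to $(\re z)Q$. Hence $y\,u(y\xi,0)$ has a bounded holomorphic extension to this sector.

In the variable $Z=z^{-\pi/(2\alpha)}$ we obtain a bounded holomorphic function in a half-plane $\{\re Z>C\}$. By \eqref{decay} it is $O(\exp(-cZ^{2\alpha\beta/\pi}))$ on the real axis, so it decays there faster than every exponential. By the Phragm\'en--Lindel\"of principle it is zero. Therefore $u(\cdot,0)$ vanishes in a truncated open cone. Smooth unforced flows are real analytic in $x$ in the interior \cite{Ka}, and $\Omega$ is connected. So $u(\cdot,0)\equiv0$.

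ii) We construct a shear flow from Stieltjes' example of a function with vanishing moments \cite{St}. Let $\kappa=1/(s-1)<\frac12$, and define
\[
h(t)=\re\exp\left(-e^{i\pi\kappa}|t|^{-\kappa}\right)\quad\text{for }t<0,\qquad h(t)=0\quad\text{for }t\geq0.
\]
Since $\cos\pi\kappa>0$, Cauchy's estimates on discs of radius $c|t|$ give, for $t<0$,
\[
|h^{(k)}(t)|\leq k!\,(c|t|)^{-k}e^{-c|t|^{-\kappa}}\leq C^{k+1}k!^{1+1/\kappa}=C^{k+1}k!^s.
\]
In particular $h\in C^\infty(\R)$. For $y>0$ let
\[
\Theta(y,t)=\int_0^\infty\frac{y}{2\sqrt\pi\,\sigma^{3/2}}\,e^{-y^2/(4\sigma)}\,h(t-\sigma)\,d\sigma .
\]
Then $\partial_t\Theta=\partial_y^2\Theta$ and $\Theta(0^+,t)=h(t)$. The kernel is positive with integral one, so $|\partial_t^k\Theta|\leq\sup|h^{(k)}|$. It follows that
\[
u(x,t)=\left(h(t)-\Theta(x_n,t)\right)e_1,\qquad p(x,t)=-h'(t)\,x_1
\]
is a solution of class $G^s$ to \eqref{NS} with $f=0$. At $t=0$, the substitution $\rho=1/\sigma$ gives
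\[
u(x,0)\cdot e_1=-\frac{x_n}{2\sqrt\pi}\int_0^\infty e^{-\rho x_n^2/4}\rho^{-1/2}\re\exp(-e^{i\pi\kappa}\rho^\kappa)\,d\rho .
\]
For every integer $j\geq0$,
\[
\int_0^\infty\rho^{j-1/2}\exp(-e^{i\pi\kappa}\rho^\kappa)\,d\rho=e^{-i\pi(j+1/2)}\int_0^\infty\rho^{j-1/2}e^{-\rho^\kappa}d\rho
\]
is purely imaginary. Hence all derivatives of $u(\cdot,0)$ vanish on $\{x_n=0\}$. On the other hand, $u(\cdot,0)$ is real analytic for $x_n>0$, and it is not identically zero because the Laplace transform is injective.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:power}]
First let $V\in H^1(\R^n)$ satisfy $\Delta V=h+\dv J$, where $V,h,J$ have compact support in $\R^n\setminus\{0\}$. We claim that, with norms over $\R^n$,
\begin{equation}\label{model}
[V]_\mu+[\nabla V]_{\mu-1}\leq C\mu\left([h]_{\mu-2}+[J]_{\mu-1}\right).
\end{equation}
Write $x=e^\sigma\theta$ with $\theta\in S^{n-1}$. Set $\widetilde V=e^{-\mu\sigma}V$, $\widetilde h=e^{(2-\mu)\sigma}h$, $\widetilde J=e^{(1-\mu)\sigma}J$. Their norms in $L^2(\R\times S^{n-1})$ are $[V]_\mu$, $[h]_{\mu-2}$, $[J]_{\mu-1}$, and
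\[
\left((\partial_\sigma+\mu)^2+(n-2)(\partial_\sigma+\mu)+\Delta_\theta\right)\widetilde V=\widetilde h+(\partial_\sigma+\mu+n-2)\widetilde J_{rad}+\dv_\theta\widetilde J_{tan}.
\]
Take the Fourier transform in $\sigma$, with dual variable $\xi$, and expand in spherical harmonics of degree $k$. The operator on the left becomes multiplication by
\[
(i\xi+\mu-k)(i\xi+\mu+k+n-2).
\]
Let $\Xi=\mu+k+|\xi|$. Since $|i\xi+\mu-k|\geq\frac12$ and $\Xi\leq2\mu+2|i\xi+\mu-k|$, this multiplier has modulus at least $c\,\Xi^2/\mu$. Hence $\|\Xi\widetilde V\|\leq C\mu(\|\widetilde h\|+\|\widetilde J\|)$, which implies \eqref{model}. By odd reflection, \eqref{model} holds in $\{x_n>0\}$ for $V$ vanishing on $\{x_n=0\}$.

Now use the coordinates $y=(x',x_n-g(x'))$. The Jacobian is one, and the Laplacian becomes $\dv(A\nabla\,\cdot)$ with $|A-\mathrm{Id}|\leq C|y|$. Since $|y|=|x|(1+O(|x|))$, the weights in $x$ and in $y$ are comparable on $\Omega_R$, uniformly in $\mu$, when $R\leq c/\mu$. We include $(\mathrm{Id}-A)\nabla V$ in $J$. Its contribution is at most $C\mu R[\nabla V]_{\mu-1}$ and is absorbed. So \eqref{model} holds in $\Omega_R$ for functions vanishing on $\Gamma$, near $0$ and near $\partial B_R$.

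Finally, let $\chi$ equal one for $2\delta\leq|x|\leq R/2$, be supported in $\delta<|x|<R$, and satisfy $|\nabla^j\chi|\leq C|x|^{-j}$ for $j\leq2$. Apply the estimate to $\chi v$, using
\[
\Delta(\chi v)=\chi h-J\cdot\nabla\chi-v\,\Delta\chi+\dv(\chi J+2v\nabla\chi).
\]
We have $[J\cdot\nabla\chi]_{\mu-2}\leq C[J]_{\mu-1}$. Since $v$ is flat, the terms containing $v$ and supported in $B_{2\delta}$ tend to zero with $\delta$. On $\Omega_R\setminus B_{R/2}$, all the terms containing $v$ or $\nabla v$ are bounded by $C(2/R)^{\mu+2}\|v\|_{H^1(\Omega_R)}$. The proposition follows by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
We prove \eqref{carl-par}. For \eqref{carl-ell}, omit the integration in time and the terms containing $\partial_t$ or $\lambda$. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to unweighted $L^2$, and $c,C$ do not depend on $\Lambda,\gamma_0,\tau$.

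Let $\Phi=\tau\varphi-j\log\varrho$ and $v=e^\Phi W$. Then $e^\Phi(\Delta-\D)W=S_1v+S_2v$, where
\[
S_1=\Delta+|\nabla\Phi|^2-2\lambda t,\qquad S_2=-2\nabla\Phi\cdot\nabla-\Delta\Phi-\partial_t .
\]
Integration by parts, with $v=0$ on $\partial D$, gives
\begin{multline}\label{comm}
2\langle S_1v,S_2v\rangle=\iint4\nabla^2\Phi(\nabla v,\nabla v)+\left(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi-2\lambda\right)v^2\\
+2\int_\R\int_{\partial D}(\nabla\Phi\cdot\nabla d)\,|\nabla v|^2 .
\end{multline}
Since $c\leq\varrho^{-1}\leq\tau/\Lambda$, we have
\begin{gather*}
\nabla\Phi=\tau\left(\nabla\varphi+O(\Lambda^{-1})\right),\qquad
\nabla^2\Phi=\tau\left(\nabla^2\varphi+O(\Lambda^{-1})\right)+j\varrho^{-2}\nabla d\otimes\nabla d,\\
|\Delta^2\Phi|\leq C\tau+C\Lambda^{-2}\tau^2\varrho^{-2}.
\end{gather*}
For large $\Lambda$, \eqref{slope} shows that the boundary integral in \eqref{comm} is nonnegative, and that
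\[
\varrho^{-2}(\nabla d\cdot\nabla\Phi)^2\geq c\tau^2\varrho^{-2}-C\tau^2\qquad\text{in }\A.
\]

With $\rho=|x-e_n|$, the Hessian of $\varphi$ has the radial eigenvalue $\varepsilon(1+\varepsilon)\rho^{-\varepsilon-2}$ and the tangential eigenvalue $-\varepsilon\rho^{-\varepsilon-2}$. Hence $m=\varepsilon(1+\frac\varepsilon2)\rho^{-\varepsilon-2}$ satisfies
\[
\nabla^2\varphi+m\,\mathrm{Id}\geq c\,\mathrm{Id},\qquad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-m|\nabla\varphi|^2\geq c\qquad\text{in }\A.
\]
We add to \eqref{comm} the identity
\[
-4\tau\langle S_1v,mv\rangle=4\tau\iint m\left(|\nabla v|^2-|\nabla\Phi|^2v^2\right)+\left(2\lambda t\,m-\tfrac12\Delta m\right)v^2 .
\]
By \eqref{adm}, the terms containing $\lambda$ are bounded by $C\gamma_0\tau^3\|v\|^2$. Choosing $\Lambda$ large, $\gamma_0$ small and then $\tau_0$ large, we obtain
\[
2\langle S_1v,S_2v\rangle-4\tau\langle S_1v,mv\rangle\geq c\left(\tau\|\nabla v\|^2+\tau^3\|v\|^2+\tau^2\|\varrho^{-1}v\|^2\right).
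\]
Since $4\tau|\langle S_1v,mv\rangle|\leq\frac12\|S_1v\|^2+C\tau^2\|v\|^2$, it follows that, for large $\tau$,
\begin{equation}\label{basic}
\|S_1v\|^2+\tau\|\nabla v\|^2+\tau^3\|v\|^2+\tau^2\|\varrho^{-1}v\|^2\leq C\|S_1v+S_2v\|^2 .
\end{equation}
Next, integrating by parts in $\langle S_1v,\varrho^{-2}v\rangle$ and using $\varrho^{-1}\leq\tau$, we get
\[
\|\varrho^{-1}\nabla v\|^2\leq\tau\|\varrho^{-1}v\|\left(\|S_1v\|+2\|\varrho^{-1}\nabla v\|\right)+C\tau^2\|\varrho^{-1}v\|^2 .
\]
So $\|\varrho^{-1}\nabla v\|^2$ may be added to the left hand side of \eqref{basic}. As $e^\Phi|\nabla W|\leq|\nabla v|+C\tau|v|$, this proves \eqref{carl-par}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hol}]
We use the parameter trick of Masuda and Angenent \cite{Ma,An}, with translations localized as in \cite{EPS}, and we follow the parameter over a complex square on which the system remains parabolic. The vorticity $\omega=\curl u$ satisfies
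\begin{equation}\label{vort}
-\Delta u=\mathcal L(\nabla\omega),\qquad\partial_t\omega-\Delta\omega=Q_1(u,\nabla\omega)+Q_2(\omega,\nabla u),
\end{equation}
where $\mathcal L$ is linear and $Q_1,Q_2$ are bilinear, all with constant coefficients.

Take $\chi_1\in C_0^\infty(0,2)$ with $\chi_1(1)=1-\eta$ and $|\chi_1'|\leq1$. Let $\chi_2\in C_0^\infty(\R^{n-1})$ and $\chi_3\in C_0^\infty(-1,1)$ have values in $[0,1]$ and equal one at the origin. For a large number $l$ set
\[
\chi(x,t)=\chi_1(x_n)\,\chi_2(x'/l)\,\chi_3(t).
\]
For small real $\theta$, composition with $(x,t)\mapsto(x+\theta\chi e_n,t)$ transforms $\partial_i$ and $\partial_t$ into
\[
X_i=\partial_i-\frac{\theta\,\partial_i\chi}{J}\,\partial_n,\qquad X_t=\partial_t-\frac{\theta\,\partial_t\chi}{J}\,\partial_n,\qquad J=1+\theta\,\partial_n\chi .
\]
We use these formulas for all $\theta$ in
\[
\Sigma=\{\theta\in\mathbb C:|\re\theta|+|\im\theta|<1-\eta\},
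\]
and we write $X=(X_1,\dots,X_n)$, $\Delta_\theta=\sum_iX_i^2$. For $\theta\in\Sigma$ we have $\re J-|\im J|\geq\eta$ and $|J|\leq2$. So $J$, $J^{-1}$ and $J^{-2}$ have real part at least $\eta^2/16$. The matrix of the principal part of $\Delta_\theta$ is $\mathrm{diag}(1,\dots,1,J^{-2})+O(1/l)$. Moreover,
\[
J\Delta_\theta=\dv(A_\theta\nabla\,\cdot),\qquad A_\theta=\mathrm{diag}(J,\dots,J,J^{-1})+O(1/l).
\]
Fix $l$ so large that both matrices have uniformly positive Hermitian parts. Then fix a ball $\mathcal B$, with closure in $\{x_n>0\}$, containing the spatial support of $\chi$.

By the Lax--Milgram lemma and elliptic regularity, $\Delta_\theta$ is an isomorphism from $H^2\cap H^1_0(\mathcal B)$ onto $L^2(\mathcal B)$ at each time. By the $L^2$ theory of strongly parabolic equations with smooth complex coefficients \cite[Chapter 4]{LM}, $X_t-\Delta_\theta$ is an isomorphism from
\[
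\mathbb X=\{W\in H^1(-1,0;L^2)\cap L^2(-1,0;H^2\cap H^1_0):W(-1)=0\}
\]
onto $L^2(\mathcal B\times(-1,0))$. Both inverses are holomorphic in $\theta$ and uniformly bounded on $\Sigma$. Recall that $\mathbb X\subset C([-1,0];H^1_0)$.

Given $W\in\mathbb X$, define $U\in C([-1,0];H^2\cap H^1_0)$ and then $W'\in\mathbb X$ by
\begin{align*}
-\Delta_\theta(u+U)&=\mathcal L(X(\omega+W)),\\
(X_t-\Delta_\theta)(\omega+W')&=Q_1(u+U,X(\omega+W))+Q_2(\omega+W,X(u+U)).
\end{align*}
Since $n\leq3$, we have $H^2\subset L^\infty$ and $H^1\subset L^4$. Therefore
\[
\sup_t\|U(t)\|_{H^2}\leq C(\varepsilon_0+\|W\|_{\mathbb X}),\qquad\|W'\|_{\mathbb X}\leq C\varepsilon_0+C(\varepsilon_0+\|W\|_{\mathbb X})^2,
\]
with the corresponding estimates for differences. For small $\varepsilon_0$, the map $W\mapsto W'$ is a contraction of the ball of radius $2C\varepsilon_0$ in $\mathbb X$, uniformly for $\theta\in\Sigma$. Its fixed point $W_\theta$ is a uniform limit of holomorphic iterates. So $W_\theta$ and the associated $U_\theta$ are bounded holomorphic functions on $\Sigma$.

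For small real $\theta$, by \eqref{vort}, the function $\omega(x+\theta\chi e_n,t)-\omega(x,t)$ is a fixed point lying in this ball. By uniqueness, $u+U_\theta=u(x+\theta\chi e_n,t)$ for such $\theta$. Evaluation at $(e_n,0)$ is continuous on $C([-1,0];H^2)$. Hence $\theta\mapsto(u+U_\theta)(e_n,0)$ is bounded and holomorphic on $\Sigma$, and it equals $u((1+(1-\eta)\theta)e_n,0)$ for small real $\theta$. The substitution $z=1+(1-\eta)\theta$ completes the proof.
\end{proof}

\end{document}
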